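\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\perm}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\core}{Core}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\frob}{Frob}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Invariable generation by small primes]{Invariable generation of Galois groups\\ by small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugacy classes of a finite group invariably generate it if no proper subgroup meets all of them. Let $f$ be a monic integer polynomial with degree $n$, discriminant $\Delta\neq0$ and Galois group $G$. Assuming the Riemann hypothesis for the splitting field, we prove that if $G$ is soluble then the Frobenius classes of the primes up to $cn^{13}(\log|\Delta|)^2$ invariably generate $G$. For arbitrary $G$ the primes up to $n^{c\log n}c^m(\log|\Delta|)^2$ suffice, where $m$ is the largest degree of an alternating composition factor. The factor $c^m$ is not needed once the orbits of $G$ on $8$-tuples of roots are known. The proof rests on an unconditional theorem on permutation groups.
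\end{abstract}
\maketitle

\section{Introduction}

Conjugacy classes $C_1,\dots,C_t$ of a finite group $G$ \emph{invariably generate} $G$ if no proper subgroup of $G$ meets all of them. The notion comes from Galois theory \cite{dixon}. Each unramified prime supplies a conjugacy class of the Galois group, and one wants to know how many primes must be examined before every proper subgroup is ruled out. Kowalski and Zywina \cite{kz} modelled these classes by independent random ones, and called the expected waiting time the Chebotarev invariant $C(G)$. Improving on Kantor, Lubotzky and Shalev \cite{kls}, Lucchini \cite{lu} proved that $C(G)=O(\sqrt{|G|})$, and Lucchini and Tracey \cite{lt} found the asymptotically best constant.

In this paper we study the waiting time for the primes $2,3,5,\dots$ themselves. Let $f\in\mathbb Z[x]$ be monic of degree $n$ and discriminant $\Delta\ne0$. Let $\Omega$ be its set of roots, $L$ its splitting field and $G\leq\perm(\Omega)$ its Galois group; we assume $G\neq1$. Denote by $B(f)$ the least $B$ such that the Frobenius classes $\frob_p$, for $p\leq B$ and $p\nmid\Delta$, invariably generate $G$. Equivalently, for every subfield $L_0\neq\mathbb Q$ of $L$ there is such a $p$ with no prime of degree one above it in $L_0$.

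Assume the generalized Riemann hypothesis. If $G$ is nilpotent, only abelian subfields matter, and the theorem of Ankeny and Bach \cite{ank,bach} applies. In general, the effective Chebotarev theorem of Lagarias and Odlyzko \cite{lo} gives $B(f)=O(|G|^2(\log|\Delta|)^2)$. With Artin's conjecture as well, the estimate of Murty, Murty and Saradha \cite{mms} can at best replace $|G|^2$ by $|G|$. Bella\"iche \cite{be} treats a single field $L_0$ with a bound polynomial in its degree. However, both $|G|$ and the degree of a minimal subfield of $L$ can be exponential in $n$, even for soluble $G$. Unconditional bounds for the least prime with a given cycle type, which are powers of the discriminant of $L$, are given in \cite{clz}.

Logarithms are to base $2$, except in Proposition \ref{analytic}. The letter $c$ denotes absolute constants and $c_d$ constants depending only on $d$, not always the same ones. We write $m(G)$ for the largest $m\geq5$ such that $\alt(m)$ is a composition factor of $G$, with $m(G)=0$ if there is none.

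\begin{thm}\label{uno}
Assume the Riemann hypothesis for the Dedekind zeta function $\zeta_L$.
\begin{enumerate}
\item If $G$ is soluble, then $B(f)\leq cn^{13}(\log|\Delta|)^2$.
\item If $G$ has no section isomorphic to $\alt(d)$, where $d\geq5$, then $B(f)\leq n^{c_d}(\log|\Delta|)^2$.
\item For every $G$ we have $B(f)\leq n^{c\log n}c^{m(G)}(\log|\Delta|)^2$.
\item For every $G$, no proper subgroup both has the same orbits as $G$ on $\Omega^8$ and meets $\frob_p$ for all $p\leq n^{c\log n}(\log|\Delta|)^2$ with $p\nmid\Delta$.
\end{enumerate}
\end{thm}

The orbits in (4) correspond to the irreducible factors of a resolvent of degree $n^8$. So, for every polynomial, one resolvent of polynomial degree and the primes below a quasi-polynomial bound exclude all proper subgroups of the Galois group.

The Riemann hypothesis can be replaced by any zero-free half-plane $\re s>\theta$ with $\theta<1$, at the price of raising the bounds to the power $1/(2-2\theta)$. For recent progress on such half-planes, which we do not use, see \cite{fsw}. With no hypothesis at all, we show that primes with polynomially many digits suffice in the soluble case (Proposition \ref{uncond}).

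We deduce Theorem \ref{uno} from a result on finite groups. Call a character \emph{monomial} if it is induced from a linear character of a subgroup. For a class function $\varphi$ on $G$, let $\|\varphi\|$ be the minimum of $\sum|a_i|\chi_i(1)$ over all expressions $\varphi=\sum a_i\chi_i$ with $a_i\in\mathbb C$ and $\chi_i$ monomial; such expressions exist by Artin's induction theorem. A \emph{test function} for a proper subgroup $H$ is a real class function $\varphi$ on $G$ with $\langle\varphi,1\rangle\geq1$ and $\varphi(h)\leq0$ for all $h\in H$. Let $\kappa(G,H)$ be the least norm of a test function for $H$. This is a monomial version of an invariant of Bella\"iche \cite{be}, to whom this way of bounding least primes is due. Using monomial characters avoids Artin's conjecture.

\begin{thm}\label{due}
Let $H$ be a proper subgroup of $G\leq\perm(\Omega)$, where $|\Omega|=n$.
\begin{enumerate}
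\item If $G$ is soluble, then $\kappa(G,H)\leq2n^{13/2}$.
\item If $G$ has no section isomorphic to $\alt(d)$, where $d\geq5$, then $\kappa(G,H)\leq n^{c_d}$.
\item For every $G$ we have $\kappa(G,H)\leq n^{c\log n}c^{m(G)}$.
\item If $H$ has the same orbits as $G$ on $\Omega^8$, then $\kappa(G,H)\leq n^{c\log n}$.
\end{enumerate}
\end{thm}

Parts (3) and (4) are best possible apart from the value of $c$ (Proposition \ref{sharp}). This concerns test functions only: we do not know whether $B(f)$ can really be exponential in $n$ when $G=\perm(n)$.

As in \cite{lu}, the main difficulty comes from the complemented abelian chief factors $V$ of $G$. Both $V$ and the group acting on it may be exponentially large. We show that $G$ nevertheless has a short orbit on the nonzero vectors of the dual $V^*$, and such an orbit gives a test function. Large alternating chief factors need a separate argument, as they do in Babai's work on graph isomorphism \cite{babai}. The classification of the finite simple groups is used through the results quoted in Section 2. It is not needed for soluble groups.

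\section{Test functions and primitive groups}

By Mackey's formulas, restrictions and products of monomial characters are sums of monomial characters. Hence the norm does not increase under pull-back along a homomorphism, and $\|\varphi\psi\|\leq\|\varphi\|\|\psi\|$. Moreover $\|\ind_K^G\psi\|\leq|G:K|\|\psi\|$, and induction preserves the mean $\langle\psi,1\rangle$.

\begin{lemma}\label{basic}
Let $H$ be a proper subgroup of $G$.
\begin{enumerate}
\item $\kappa(G,H)\leq|G|$.
\item If $\pi:G\to X$ is onto and $\pi(H)\leq Y<X$, then $\kappa(G,H)\leq\kappa(X,Y)$.
\item If $K\leq G$ and $HK=G$, then $\kappa(G,H)\leq|G:K|\,\kappa(K,K\cap H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $g$ lying in no conjugate of $H$, and induce from $\langle g\rangle$ the function $\sum_\xi\overline{\xi(g)}\xi$, where $\xi$ runs over the linear characters of $\langle g\rangle$. For (2), pull back a test function. For (3), let $\psi$ be a test function for $K\cap H$ in $K$. Computing with a transversal of $K$ contained in $H$, we see that $\ind_K^G\psi(h)$ is a sum of values of $\psi$ on $K\cap H$ whenever $h\in H$.
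\end{proof}

We need the following known bounds.

\begin{prop}\label{known}
\
\begin{enumerate}
\item \cite{cam}, \cite[Theorem 1.1]{mar}. There is a constant $a\geq2$ with the following property. A primitive group $X$ of degree $b$ has order at most $b^{a\log b}$, unless $\alt(m)^r\leq X\leq\perm(m)\wr\perm(r)$ with $m\geq25$, acting on $r$-tuples of $k$-subsets of an $m$-set, where $1\leq k<m/2$. In that case $X$ is transitive on the $r$ coordinates and $\alt(m)^r$ is its unique minimal normal subgroup.
\item \cite{bcp}. For $d\geq5$ there is a constant $a_d$ such that a permutation group of degree $b$ with no section $\alt(d)$ has order at most $a_d^{\,b}$, and at most $b^{a_d}$ if it is primitive.
\item \cite{palfy,wolf}. A soluble irreducible subgroup of $\GL(V)$, with $V$ finite, has order at most $|V|^{9/4}$.
\end{enumerate}
\end{prop}

We also use that a $4$-transitive group of degree $m\geq25$ contains $\alt(m)$, and that a nonabelian simple group $S$ is $2$-generated, so that $|\aut S|\leq|S|^2$. Finally, by Scott's lemma \cite{scott}, a subdirect product of nonabelian simple groups is a direct product of \emph{strips}, that is, of full diagonal subgroups of subproducts with disjoint supports.

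Let $\mu(S)$ be the least index of a proper subgroup of $S$.

\begin{lemma}\label{mu}
Let $G\leq\perm(n)$.
\begin{enumerate}
\item $G$ has fewer than $n$ nonabelian composition factors, and each of them satisfies $\mu(S)\leq n$.
\item If $G$ is transitive and is a central product of quasisimple groups $E_1,\dots,E_t$, with $S_j=E_j/Z(E_j)$, then $\prod_j\mu(S_j)\leq n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $2^n$ does not divide $n!$. Let $Y\leq G$ be minimal among the subgroups mapping onto $S$. The kernel lies in $\frat(Y)$. Some point stabilizer in $Y$ is proper, and so lies in a maximal subgroup of index at most $n$. This maximal subgroup contains the kernel.

(2) Let $H$ be the image of a point stabilizer $G_\omega$ in $G/Z(G)=\prod S_j$. No $S_j$ lies in $H$, since otherwise $E_j\leq(G_\omega Z(G))'\leq G_\omega$. Let $J$ be the set of $j$ such that $H$ projects onto $S_j$, and let $I$ be its complement. Write $S_I,S_J$ for the corresponding subproducts and $\pi_I,\pi_J$ for the projections. The group $H\cap S_J$ is normal in $\pi_J(H)$, which is a product of strips. So it is a product of strips, each involving at least two factors, and $|H\cap S_J|\leq|S_J|^{1/2}$. Therefore
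$$n\geq|S_I:\pi_I(H)|\,|S_J:H\cap S_J|\geq\prod_{j\in I}\mu(S_j)\prod_{j\in J}|S_j|^{1/2}\geq\prod_j\mu(S_j)^{1/2}.\qedhere$$
\end{proof}

\section{Primitive quotients with abelian socle}

In this section $F$ is the algebraic closure of $\mathbb F_p$ and $n\geq2$. We say that an irreducible $FG$-module \emph{occurs in degree $n$} if it is a composition factor of $F\Omega$ for some $G$-set $\Omega$ with $|\Omega|\leq n$. The action on $\Omega$ need not be faithful, and it can always be taken transitive.

\begin{lemma}\label{kernel}
Suppose that $V$ occurs in degree $n$ and that $N\trianglelefteq G$ acts trivially on $V$. Then $V$ occurs in degree $n$ as a module for $G/N$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and assume $N\neq1$. If $N$ is not nilpotent, the Frattini argument gives a proper subgroup $Y$ with $G=NY$, and we apply induction to $Y$ and $Y\cap N$. Otherwise $N$ contains an abelian minimal normal subgroup of $G$. By induction we may assume that $N$ is this subgroup.

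Let $V$ be a composition factor of $F\Omega$. If $N$ is a $p'$-group, then $V$ is a composition factor of $C_{F\Omega}(N)$, which is the permutation module on the orbits of $N$.

Suppose that $N$ is a $p$-group. For an $N$-orbit $B$, let $N_B$ be the common stabilizer in $N$ of the points of $B$. Let $\Omega'$ be the set of pairs $(B,u)$ with $u\in N/N_B$. The group $G$ acts on $\Omega'$, by conjugation in the second coordinate. The subgroup $N$ acts trivially, and $|\Omega'|=|\Omega|$. A $p'$-element $g$ stabilizing $B$ acts on $B$ as an affine map over $\mathbb F_p$, so it fixes some $\beta\in B$. Then $u\mapsto\beta u$ is a $\langle g\rangle$-equivariant bijection $N/N_B\to B$. Thus $F\Omega$ and $F\Omega'$ have the same Brauer character, and hence the same composition factors.
\end{proof}

\begin{lemma}\label{chief}
Let $V$ be a chief factor of $G\leq\perm(n)$ of $p$-power order. Then every irreducible constituent of $V^*\otimes F$ occurs in degree $n$.
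\end{lemma}

\begin{proof}
Write $V=X/Y$ and let $P$ be a Sylow $p$-subgroup of $X$. Then $G=XN_G(P)$, and $V\cong P/(P\cap Y)$ is a chief factor of $N_G(P)$. By Lemma \ref{kernel}, applied to $N_G(P)$ and $N_X(P)$, we may assume that $P$ is normal in $G$.

Put $P_0=P$. Let $\Omega_i$ be the set of orbits of $\frat(P_i)$, and let $P_{i+1}$ be the kernel of $P_i$ on $\Omega_i$. These subgroups are normal in $G$. They decrease strictly until they reach $1$, because $\frat(P_i)$ is intransitive on each nontrivial $P_i$-orbit. So $V$ is a composition factor of one of the elementary abelian groups $A=P_i/P_{i+1}$.

Let $\Omega'$ be the $G$-set of pairs $(B,\eta)$, where $B$ is an $A$-orbit on $\Omega_i$ and $\eta\in\Hom(A/A_B,\mathbb F_p)$. Then $|\Omega'|=|\Omega_i|\leq n$. As $A$ is faithful on $\Omega_i$, the map $(B,\eta)\mapsto\eta$ extends to an epimorphism $\mathbb F_p\Omega'\to A^*$. Hence $V^*$ is a composition factor of $\mathbb F_p\Omega'$.
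\end{proof}

\begin{lemma}\label{specht}
Let $E$ be quasisimple with $E/Z(E)\cong\alt(m)$, where $m>25\log n$, and put $k=\lceil\log n\rceil$. If an irreducible $FE$-module $U$ occurs in degree $n$, then the preimage in $E$ of $\alt(m-2k)$ fixes a nonzero vector of $U$.
\end{lemma}

\begin{proof}
Let $U$ be a composition factor of the permutation module on the cosets of $Y$, where $|E:Y|\leq n$. We have $m>12k$ and $n<\binom mk$. By \cite[Theorem 5.2A]{dm}, the image of $Y$ in $\alt(m)$ contains the pointwise stabilizer $\alt(m-k)$ of a $k$-set. The preimage $R$ of this subgroup is perfect, since the double cover of $\alt(m)$ does not split over it. Thus $R\leq(YZ(E))'\leq Y$. So $Z(E)$ acts trivially on $U$, and $U$ is a composition factor of the permutation module of $\alt(m)$ on $k$-tuples of distinct points.

By \cite[Theorem 12.1]{james}, $U$ is then a constituent of the restriction of an irreducible $F\perm(m)$-module $D^\lambda$ with $\lambda_1\geq m-k$. This restriction is semisimple, so $U$ is a quotient of the restricted Specht module $S^\lambda$. Some polytabloid has nonzero image in $U$. It is fixed by every permutation of the entries in the columns of length one, and there are $\lambda_1-\lambda_2\geq m-2k$ such entries.
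\end{proof}

\begin{prop}\label{orbit}
Let $V$ be an irreducible $FG$-module that occurs in degree $n$. Then $G$ has an orbit on $V\setminus\{0\}$ of length at most $n^{c\log n}$. The bound can be replaced by $n^{c_d}$ if $G$ has no section $\alt(d)$, and by $n^{13/2}$ if $G$ is soluble.
\end{prop}

\begin{proof}
Choose $T\leq G$ minimal such that $V=\ind_T^GW$ for some $W$, and put $X=T/C_T(W)$. Then $|G:T|\dim W\leq n$. At the cost of a factor $|G:T|$, it suffices to find a short $X$-orbit on $W\setminus\{0\}$.

By Lemma \ref{kernel}, $W$ is a composition factor of $F\Omega$ for a transitive $X$-set $\Omega$ with $|\Omega|\leq n$. The action on $\Omega$ is necessarily faithful. We have $O_p(X)=1$, and by Clifford's theorem every normal subgroup of $X$ is homogeneous on $W$. So every abelian normal subgroup lies in the group of scalars $Z=Z(X)$. As $Z$ is semiregular on $\Omega$, each of its linear characters has multiplicity $|\Omega|/|Z|$ in $F\Omega$. Hence
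$$|Z|\dim W\leq n.$$

Let $Q$ be the Fitting subgroup of $X$; we recall its standard structure. If $Q$ had class $s\geq3$, then $\gamma_{s-1}(Q)$ would be abelian, normal and noncentral. So $Q'\leq Z(Q)=Z$, and $|Q:Z|=e^2$, where $e\leq\dim W$ is the degree of an irreducible constituent of $W|_Q$. If $Z\leq A\leq Q$ and $A\trianglelefteq X$, then $Z(A)=Z$. Thus the commutator pairing is nondegenerate on $A/Z$, and $C_Q(A)/Z$ is an $X$-invariant complement to $A/Z$. Consequently $Q/Z$ is a direct product of chief factors $V_i$ of $X$. Since $C_X(Q/Z)/C_X(Q)$ embeds in $\Hom(Q/Z,Z)$, we get
\begin{equation}\label{fit}
|X:C_X(Q)|\leq e^2\prod_i|X:C_X(V_i)|,\qquad\prod_i|V_i|=e^2.
\end{equation}
If $G$ is soluble, then $C_X(Q)=Z$, and Proposition \ref{known}(3) gives
$$|G:T||X|\leq|G:T||Z|e^{13/2}\leq n^2(\dim W)^{9/2}\leq n^{13/2}.$$

In general, let $E_1,\dots,E_t$ be the components of $X$, let $E$ be their product, and put $S_j=E_j/Z(E_j)$ and $\mu_j=\mu(S_j)$. As $C_X(QE)=Z$, the group $C_X(Q)/Z$ embeds in $\aut(S_1\times\dots\times S_t)$. An irreducible submodule $U$ of $W|_E$ is faithful. So $U=U_1\otimes\dots\otimes U_t$, with $U_j$ a nontrivial irreducible $FE_j$-module, and therefore $t\leq\log n$. Moreover $U$ and the $U_j$ occur in degree $n$, so Lemma \ref{mu} gives $\mu_j\leq n$ and $\prod\mu_j\leq n^2$.

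Suppose that $G$ has no section $\alt(d)$. Apply Proposition \ref{known}(2) to the primitive groups $V_i\rtimes X/C_X(V_i)$, to the group induced on the set of components, and to $S_j$ in its action of degree $\mu_j$. With \eqref{fit} this yields
$$|X|\leq|Z|\,e^{2+2a_d}a_d^{\,t}\prod_j\mu_j^{2a_d}\leq n^{c_d}.$$

Finally let $G$ be arbitrary. Since $|\GL(V_i)|\leq|V_i|^{\log|V_i|}$, we have $|X:C_X(Q)|\leq n^{c\log n}$. Also $t!\leq n^{\log n}$. So
$$|X|\leq n^{c\log n}\prod_j|\aut S_j|.$$
For each $j$ we choose $R_j\leq E_j$ fixing a nonzero vector $u_j\in U_j$, whose image $\bar R_j$ in $S_j$ satisfies $|\aut S_j|/|\bar R_j|\leq\mu_j^{c\log n}$. If $S_j\cong\alt(m)$ with $m>25\log n$, we take the subgroup in Lemma \ref{specht}. Otherwise we take $R_j=1$. This is allowed by Proposition \ref{known}(1) if $S_j$ is not alternating, and by $|\alt(m)|\leq m^m$ if it is. The product $R_1\cdots R_t$ has order at least $\prod|\bar R_j|$ and fixes $u_1\otimes\dots\otimes u_t\in W$. So the $X$-orbit of this vector has length at most $n^{c\log n}\prod\mu_j^{c\log n}$, and we conclude using $\prod\mu_j\leq n^2$.
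\end{proof}

\begin{prop}\label{abelian}
Let $M$ be a maximal subgroup of $G\leq\perm(n)$ such that $G/\core_G(M)$ has abelian socle. There are a subgroup $K$ with $MK=G$ and a linear character $\xi$ of $K$, of prime order $p\leq n$, that is trivial on $K\cap M$. The index $|G:K|$ satisfies the bounds in Proposition \ref{orbit}, and $\kappa(G,M)\leq2|G:K|$.
\end{prop}

\begin{proof}
Write $G/\core_G(M)=V\rtimes\bar M$, where $V$ is a chief factor of exponent $p$. The module $V^*\otimes F$ is semisimple. By Lemma \ref{chief} and Proposition \ref{orbit}, it contains a nonzero vector whose stabilizer satisfies the index bounds. Fixed spaces commute with extension of scalars, so this stabilizer also fixes some nonzero $\eta\in V^*$.

Let $K$ be the preimage of $V\rtimes\bar M_\eta$, and put $\xi(vh)=\exp(2\pi i\eta(v)/p)$ for $v\in V$ and $h\in\bar M_\eta$. Then $1-(\xi+\bar\xi)/2$ is a test function for $K\cap M$ in $K$, of norm at most $2$. Now apply Lemma \ref{basic}(3).
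\end{proof}

\section{Primitive quotients with nonabelian socle}

Throughout this section $M$ is a maximal subgroup of $G\leq\perm(\Omega)$, with $|\Omega|=n$. We assume that $\bar G=G/\core_G(M)$ has nonabelian socle $N=S_1\times\dots\times S_t$, and we write $\bar M$ for the image of $M$. The factors $S_i$ are all isomorphic to one simple group $S$. We have $\bar MN=\bar G$, and $t<n$ by Lemma \ref{mu}.

\begin{prop}\label{small}
$\kappa(G,M)\leq n^2|S|^6$.
\end{prop}

\begin{proof}
Since $N\cap\bar M\neq N$, Scott's lemma gives a set $J$ of one or two indices such that $N\cap\bar M$ does not project onto $S_J=\prod_{j\in J}S_j$. Put
$$K=\bigcap_{j\in J}N_{\bar G}(S_j),\qquad N_0=\prod_{j\notin J}S_j,\qquad Y=N_0(K\cap\bar M).$$
Then $|\bar G:K|\leq n^2$ and $\bar MK=\bar G$. The subgroup $Y$ is proper in $K$, because $Y\cap N=N_0(N\cap\bar M)\ne N$.

Let $X$ be the group induced by $K$ on the cosets of $Y$. As $S_J$ is transitive on these cosets, the image of $C_K(S_J)$ in $X$ is semiregular, of order at most $|S|^2$. Hence $|X|\leq|S|^2|\aut S|^2\leq|S|^6$. The result follows from the three parts of Lemma \ref{basic}.
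\end{proof}

Call a nonabelian simple group \emph{giant} if its order exceeds $n^{a\log n}$. By Lemma \ref{mu}(1) and Proposition \ref{known}(1), a giant composition factor of a subgroup of $\perm(n)$ is $\alt(m)$ for some $m$ with $25\leq m\leq n$.

For a direct product of copies of $\alt(m)$, we define its \emph{natural set} to be the set of subgroups of index $m$ in the simple factors. Each factor contributes $m$ points. A group acting on the product also acts on its natural set. The next lemma is an elementary relative of the structure theorems for giant representations in \cite{babai}.

\begin{lemma}\label{giant}
Let $X$ be a permutation group of degree at most $n$, and let $\Gamma$ be the natural set of a chief factor of $X$ whose simple factors are giant. Then there are two points $\alpha,\beta$ such that $X_{\alpha\beta}$ fixes a point of $\Gamma$.
\end{lemma}

\begin{proof}
Let the simple factors be $\alt(m)$. Take a maximal chain of $X$-invariant partitions, from the partition into points to the partition into orbits. By the Jordan--H\"older theorem, the chief factor is $X$-isomorphic to one lying between the kernels of the actions on two consecutive partitions. Replace $X$ by the group it induces on the finer of these. We may then assume that the chief factor lies in a normal subgroup $R\leq\prod_BR^B$. Here $B$ runs over a single $X$-orbit of blocks, and $R^B$ is normal in the primitive group $P_B$ induced on $B$ by its stabilizer.

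Now $\alt(m)$ is a composition factor of $R^B$, so $P_B$ is one of the exceptions in Proposition \ref{known}(1). There $r\leq\log n$, whence $|P_B:\soc P_B|\leq2^rr!\leq n^{a\log n}$. It follows that $\soc P_B=\alt(m)^r$.

Put $D=R\cap\prod_B\soc P_B$. Then $R/D$ has no giant composition factor. So $D\neq1$, and $D^B=\soc P_B$ for all $B$. By Scott's lemma $D$ is a product of strips, and these are permuted transitively by $X$. Hence $D$ is a minimal normal subgroup, and it is $X$-isomorphic to our chief factor.

Choose $\alpha,\beta\in B$ that differ in just one coordinate, where they are $k$-sets with $k-1$ common elements. Let $x$ be the element of the first $k$-set that is not in the second. The group $X_{\alpha\beta}$ fixes $B$, this coordinate and $x$. So it normalizes the strip involving this coordinate, and also the stabilizer of $x$ in that strip.
\end{proof}

For the rest of the section assume that $S=\alt(m)$ is giant. The group $\bar G$ acts faithfully on the natural set $\Gamma=\Gamma_1\cup\dots\cup\Gamma_t$ of $N$, and $N$ acts as $\prod\alt(\Gamma_i)$. Write $\bar M_{i,j,\dots}$ for the subgroup of $\bar M$ stabilizing each of $\Gamma_i,\Gamma_j,\dots$.

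\begin{lemma}\label{three}
One of the following holds.
\begin{enumerate}
\item For some $i$, the group induced by $\bar M_i$ on $\Gamma_i$ does not contain $\alt(\Gamma_i)$.
\item For some $i,j,k$, the group $\bar M_{i,j,k}$ fixes a point of $\Gamma_i$.
\item For some $i\neq j$, the group $\bar M_{i,j}$ preserves a bijection $\Gamma_i\to\Gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails, and let $M_0=\bigcap_i\bar M_i$. If $M_0$ is trivial on some $\Gamma_i$, then $\bar M_i/M_0\leq\perm(t)$ has a giant chief factor with natural set $\Gamma_i$. Lemma \ref{giant} then gives (2).

Otherwise $M_0$ induces at least $\alt(\Gamma_i)$ on every $\Gamma_i$. So $M_0'$ is a subdirect subgroup of $N$, and it is proper. By Scott's lemma, its projection on some $S_i\times S_j$ is the graph of an isomorphism. This isomorphism induces a bijection $\Gamma_i\to\Gamma_j$, which is preserved by $\bar M_{i,j}$ because $M_0'\trianglelefteq\bar M$.
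\end{proof}

\begin{prop}\label{large}
If $S=\alt(m)$ is giant, then $M$ has more orbits than $G$ on $\Omega^8$, and $\kappa(G,M)\leq n^{15}36^m$.
\end{prop}

\begin{proof}
We first show that $M$ is intransitive on some $G$-orbit in $\Gamma^4$. In case (1) of Lemma \ref{three}, this holds because $\bar M_i$ is not $4$-transitive on $\Gamma_i$. In case (2), take a triple in $\Gamma_i\times\Gamma_j\times\Gamma_k$ whose first entry is the fixed point. In case (3), take a pair in the graph of the bijection. In both cases an element of $S_i$ moving the first entry sends the tuple out of its $\bar M$-orbit. Repeating entries gives a $4$-tuple.

By Lemma \ref{giant}, applied to the minimal normal subgroups of $\bar G$, every point of $\Gamma$ is fixed by the stabilizer in $G$ of two points of $\Omega$. So every $G$-orbit on $\Gamma^4$ is an image of a $G$-orbit on $\Omega^8$. This proves the first claim.

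For the second, we use the following form of van der Waerden's criterion: a subgroup of $\perm(m)$ that contains every even cycle type with at most three cycles contains $\alt(m)$. Indeed, it is transitive, because it contains the type $(m)$ if $m$ is odd, and the types $(m-1,1)$ and $(m-2,2)$ if $m$ is even. Let $\ell$ be a prime with $m/2<\ell\leq m-3$. One of the types $(\ell,m-\ell)$ and $(\ell,m-\ell-1,1)$ is even, so the subgroup contains an $\ell$-cycle. It is therefore primitive, and Jordan's theorem applies.

For a cycle type $\lambda$ with at most three cycles, let $\psi_\lambda$ be the multiple of its indicator function that has mean $1$ on $\perm(m)$. Its Frobenius characteristic is the product of power sums $\prod p_{\lambda_i}$. In terms of the elementary and complete symmetric functions,
$$p_k=\sum_{j=0}^{k-1}(-1)^j(k-j)e_jh_{k-j}.$$
So $\psi_\lambda$ is a combination, with at most $m^3$ terms and coefficients at most $m^3$ in absolute value, of characters induced from linear characters of Young subgroups with at most six factors. Hence $\|\psi_\lambda\|\leq m^66^m$.

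Let $K\leq\bar G$ be the subgroup stabilizing each of the sets $\Gamma_i,\Gamma_j,\Gamma_k$ named in the relevant case of Lemma \ref{three}. Then $N\leq K$ and $|\bar G:K|\leq n^3$. Let $\pi_i$ denote the action of $K$ on $\Gamma_i$. In cases (1) and (2), $\pi_i(K\cap\bar M)$ misses some even type $\lambda$ with at most three cycles, and we put $\psi=\psi_\lambda\circ\pi_i$. In case (3), we take two different even types $\lambda,\lambda'$ with at most three cycles and put $\psi=(\psi_\lambda\circ\pi_i)(\psi_{\lambda'}\circ\pi_j)$.

In each case $\psi$ vanishes on $K\cap\bar M$. It has mean at least $1$ on $K$, since the types are even and $N\leq K$. Lemma \ref{basic} gives $\kappa(G,M)\leq n^3m^{12}36^m$.
\end{proof}

\section{Auxiliary results}

We return to the polynomial $f$ of the introduction. The next statement is the monomial form of Bella\"iche's bound \cite{be}. We include the proof to make the uniformity clear.

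\begin{prop}\label{analytic}
Suppose that $\zeta_L(s)\neq0$ for $\re s>\theta$, where $1/2\leq\theta<1$. For every proper subgroup $H$ of $G$ there is a prime $p\nmid\Delta$ such that $\frob_p\cap H=\emptyset$ and
$$p\leq\big(c\,\kappa(G,H)\log|\Delta|\big)^{1/(1-\theta)}.$$
\end{prop}

\begin{proof}
Let $\chi=\ind_K^G\xi$ be a monomial character of degree $d$, afforded by $V$. We first bound its Artin conductor $q_\chi$. The exponent of a prime in $q_\chi$ is $\sum_{i\geq0}|G_0:G_i|^{-1}\operatorname{codim}V^{G_i}$, where the $G_i$ are the ramification groups. Since $\mathbb C\Omega$ is faithful, $\operatorname{codim}V^{G_i}\leq d\operatorname{codim}(\mathbb C\Omega)^{G_i}$. The conductor of $\mathbb C\Omega$ is, up to sign, the discriminant of the maximal order of $\mathbb Q[x]/(f)$, and this divides $\Delta$. Therefore
\begin{equation}\label{cond}
q_\chi\leq|\Delta|^d.
\end{equation}
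Note also that $|\Delta|\geq3$, because $G\ne1$.

The function $L(s,\chi)$ is a Hecke $L$-function of the field $L^K$. It is holomorphic apart from a pole of order $\langle\chi,1\rangle$ at $s=1$. Its zeros in the critical strip are zeros of the Dedekind zeta function of $L^{\ker\xi}$, and hence of $\zeta_L$ by the Aramata--Brauer theorem. By \cite[Lemmas 5.4 and 6.2]{lo}, the number of these zeros with imaginary part in $[t,t+1]$, and also $L'/L(-\frac14+it,\chi)$, are $O(\log q_\chi+d\log(|t|+2))$.

Fix a smooth function $w\geq0$, supported in $[1/2,1]$, with integral $1$. Write $-L'/L(s,\chi)=\sum\Lambda_\chi(k)k^{-s}$. Apply Mellin inversion and move the contour to $\re s=-1/4$, passing a trivial zero of order at most $d$ at $s=0$. For $x\geq2$ we obtain
$$\sum_k\Lambda_\chi(k)w(k/x)=\langle\chi,1\rangle x+O\big(x^\theta(\log q_\chi+d)\big).$$
Since $|\Lambda_\chi(k)|\leq d\Lambda(k)$, proper prime powers contribute $O(d\sqrt x)$, and the primes dividing $\Delta$ contribute $O(d\log|\Delta|)$. By \eqref{cond} and linearity, every class function $\varphi$ satisfies
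$$\sum_{p\nmid\Delta}\varphi(\frob_p)w(p/x)\log p=\langle\varphi,1\rangle x+O\big(\|\varphi\|x^\theta\log|\Delta|\big),$$
with an absolute implied constant.

Take for $\varphi$ a test function for $H$ of least norm, and for $x$ the bound in the statement. If $c$ is large enough, the sum is positive. So $\varphi(\frob_p)>0$ for some $p\leq x$, and this class does not meet $H$.
\end{proof}

We now show that Theorem \ref{due}(3) and (4) are sharp. The proof bounds from below the Littlewood norm $\sum_{\chi\in\operatorname{Irr}(G)}|\langle\varphi,\chi\rangle|\chi(1)$ of \cite{be}, which is at most $\|\varphi\|$. So allowing all irreducible characters, as Artin's conjecture would, does not help.

\begin{prop}\label{sharp}
\
\begin{enumerate}
\item For infinitely many $n$ there are groups $H<G\leq\perm(n)$ with the same orbits on $8$-tuples, such that $m(G)=0$ and $\kappa(G,H)\geq2^{(\log n-1)^2/4}$.
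\item There is $\gamma>1$ such that, for large $n$, the stabilizer $H$ of an $\lfloor n/2\rfloor$-set satisfies $\kappa(\perm(n),H)\geq\gamma^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\nu$ is a probability measure on $H$ with $|\nu(\chi)|\leq\epsilon\chi(1)$ for every nontrivial irreducible character $\chi$ of $G$. Then any test function satisfies $0\geq\nu(\varphi)\geq1-\epsilon\|\varphi\|$, so $\kappa(G,H)\geq1/\epsilon$.

(1) Let $W=\mathbb F_2^{2j}$ with $j\geq8$, and let $R_i$ be the space of polynomial functions $W\to\mathbb F_2$ of degree at most $i$. The groups $G=R_j\rtimes\GL(W)$ and $H=R_{j-1}\rtimes\GL(W)$ act naturally on $W\times\mathbb F_2$, so $n=2^{2j+1}$. They have the same orbits on $8$-tuples, because any function on $8$ points of $W$ extends to an element of $R_7$.

The dual of $R_j/R_{j-1}$ is $\bigwedge^jW$. So $\ind_H^G1$ is multiplicity-free, and the degrees of its nontrivial constituents are the lengths of the orbits of $\GL(W)$ on the nonzero vectors of $\bigwedge^jW$. Fix a basis $e_1,\dots,e_{2j}$ of $W$, and let $\omega=\sum\omega_Je_J$ with $\omega_I=1$. Consider the $2^{j^2}$ maps that send $e_i$ to $e_i+\sum_{k\notin I}u_{ik}e_k$ for $i\in I$ and fix the other basis vectors. Such a map changes the coefficient of $e_{(I\setminus\{i\})\cup\{k\}}$ in $\omega$ by $u_{ik}$. So the orbit of $\omega$ has length at least $2^{j^2}$. For the uniform measure on $H$ we can therefore take $\epsilon=2^{-j^2}$.

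(2) Let $k=\lfloor n/10\rfloor$, and build a random $h\in H$ as follows. It has a cycle of length $\lfloor n/2\rfloor$, and on $k$ further points it acts as a uniformly random $\tau\in\perm(k)$. On the remaining points it has, with equal probability, either one cycle or two cycles longer than $k$. Let $\nu$ be its distribution, and let $\chi_\lambda\ne1$ be irreducible.

If $\lambda_1\geq n-k$, then $\chi_\lambda$ is a combination of permutation characters on the cosets of Young subgroups with a part of size at least $n-k$. The value of each of these at $h$ is the value at $\tau$ of a transitive permutation character of $\perm(k)$. So each has mean $1$ under $\nu$, and $\nu(\chi_\lambda)=\langle\chi_\lambda,1\rangle=0$. If $\lambda_1'\geq n-k$, then $\nu(\chi_\lambda)=0$ as well, because $\chi_{\lambda'}(h)$ depends only on $\tau$, and the sign of $h$ is uniform given $\tau$.

In the remaining case $\chi_\lambda(1)\geq\gamma_0^n$ for a constant $\gamma_0>1$, by \cite[Proposition 2.4]{ls}. By the Murnaghan--Nakayama rule, $\chi_\lambda(h)$ is a signed sum of at most $n^3$ irreducible characters of $\perm(k)$ evaluated at $\tau$. Hence $|\nu(\chi_\lambda)|\leq n^3$, and we can take $\epsilon=n^3\gamma_0^{-n}$.
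\end{proof}

\section{Proof of Theorems \ref{uno} and \ref{due}}

\begin{proof}[Proof of Theorem \ref{due}]
Let $M$ be a maximal subgroup containing $H$, so that $\kappa(G,H)\leq\kappa(G,M)$. If $G/\core_G(M)$ has abelian socle, all four bounds follow from Proposition \ref{abelian}. This proves (1).

Otherwise let $S$ be a simple factor of the socle. If $G$ has no section $\alt(d)$, then $|S|\leq\mu(S)^{a_d}\leq n^{a_d}$, and Proposition \ref{small} gives (2). If $S$ is not giant, the same proposition gives $\kappa(G,M)\leq n^{2+6a\log n}$, and (3) and (4) hold. If $S$ is giant, Proposition \ref{large} gives (3). It also shows that this case cannot occur under the hypothesis of (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{uno}]
Apply Proposition \ref{analytic}, with $\theta=1/2$, to each proper subgroup $H$ of $G$, and insert the bounds of Theorem \ref{due}. Other values of $\theta$ give the variant stated in the introduction.
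\end{proof}

We end with the unconditional bound. Applying \cite{lmo} directly to $L$ would give the exponent $c|G|$.

\begin{prop}\label{uncond}
If $G$ is soluble, then $B(f)\leq|\Delta|^{cn^{15/2}}$.
\end{prop}

\begin{proof}
Let $M$ be a maximal subgroup of $G$, and take $K$ and $\xi$ from Proposition \ref{abelian}. The field $E=L^{\ker\xi}$ has degree at most $n^{15/2}$. By \eqref{cond}, its discriminant is at most $|\Delta|^{[E:\mathbb Q]}$ in absolute value.

Put $D=1-8|\Delta|$. Every prime dividing $\Delta$ splits in $\mathbb Q(\sqrt D)$, and so $\sqrt D\notin L$. The discriminant $d$ of $E(\sqrt D)$ satisfies $\log|d|=O(n^{15/2}\log|\Delta|)$. By \cite[Theorem 1.1]{lmo}, the field $L^K$ has a prime ideal of prime norm $p\leq2|d|^c$ that is unramified in $E(\sqrt D)$ and whose Artin symbol is nontrivial on both $E$ and $\sqrt D$.

This $p$ does not split in $\mathbb Q(\sqrt D)$, so $p\nmid\Delta$. Moreover $\frob_p$ contains an element of $K\setminus\ker\xi$. The function $\ind_K^G(1-\re\xi)$ is positive on such an element and vanishes on $M$. Hence $\frob_p$ does not meet $M$.
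\end{proof}

\begin{thebibliography}{99}
\bibitem{ank} N. C. Ankeny, \emph{The least quadratic non residue}, Ann. of Math. 55 (1952), 65--72.
\bibitem{babai} L. Babai, \emph{Graph isomorphism in quasipolynomial time}, arXiv:1512.03547.
\bibitem{bcp} L. Babai, P. J. Cameron and P. P. P\'alfy, \emph{On the orders of primitive groups with restricted nonabelian composition factors}, J. Algebra 79 (1982), 161--168.
\bibitem{bach} E. Bach, \emph{Explicit bounds for primality testing and related problems}, Math. Comp. 55 (1990), 355--380.
\bibitem{be} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 579--632.
\bibitem{cam} P. J. Cameron, \emph{Finite permutation groups and finite simple groups}, Bull. London Math. Soc. 13 (1981), 1--22.
\bibitem{clz} P. J. Cho, R. J. Lemke Oliver and A. Zaman, \emph{The least prime with a given cycle type}, arXiv:2512.24963.
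\bibitem{dixon} J. D. Dixon, \emph{Random sets which invariably generate the symmetric group}, Discrete Math. 105 (1992), 25--39.
\bibitem{dm} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Math. 163, Springer, 1996.
\bibitem{fsw} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.
\bibitem{james} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.
\bibitem{kls} W. M. Kantor, A. Lubotzky and A. Shalev, \emph{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra 348 (2011), 302--314.
\bibitem{kz} E. Kowalski and D. Zywina, \emph{The Chebotarev invariant of a finite group}, Exp. Math. 21 (2012), 38--56.
\bibitem{lmo} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979), 271--296.
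\bibitem{lo} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic number fields, Academic Press, 1977, 409--464.
\bibitem{ls} M. W. Liebeck and A. Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra 276 (2004), 552--601.
\bibitem{lu} A. Lucchini, \emph{The Chebotarev invariant of a finite group: a conjecture of Kowalski and Zywina}, arXiv:1509.05859.
\bibitem{lt} A. Lucchini and G. Tracey, \emph{An upper bound on the Chebotarev invariant of a finite group}, Israel J. Math. 219 (2017), 449--467.
\bibitem{mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra 258 (2002), 631--640.
\bibitem{mms} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. 110 (1988), 253--281.
\bibitem{palfy} P. P. P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra 77 (1982), 127--137.
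\bibitem{scott} L. L. Scott, \emph{Representations in characteristic $p$}, in: The Santa Cruz conference on finite groups, Proc. Sympos. Pure Math. 37 (1980), 319--331.
\bibitem{wolf} T. R. Wolf, \emph{Solvable and nilpotent subgroups of $GL(n,q^m)$}, Canad. J. Math. 34 (1982), 1097--1111.
\end{thebibliography}

\end{document}
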